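\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A sharp bound for the distance of a tensor product\\ of chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeng and Pryadko conjectured that the homological distances of a tensor
product of chain complexes are given by a multiplicative K\"unneth formula.
We disprove this over every finite field, even for quantum LDPC codes. We
then find the best lower bound for the distance of a product that depends
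only on the distances of the factors. It holds over every field and is
attained over every sufficiently large field. For two codes of distance
$a\geq 3$ it equals $4a-3$, where the conjecture predicts $a^2$.
\end{abstract}

\section{Introduction}

The tensor product of chain complexes is one of the basic constructions of
quantum coding theory. For a complex $A$ of vector spaces with chosen bases,
the distance $d_i(A)$ is the least Hamming weight of an $i$-cycle that is not
a boundary. A product of nontrivial cycles is nontrivial, so
$d_j(A\otimes B)$ is at most $d_i(A)\,d_{j-i}(B)$ for every $i$. Extending
work of Tillich and Z\'emor \cite{TZ}, Zeng and Pryadko \cite{ZP19,ZP20}
proved that
\begin{equation}\label{conj}
d_j(A\otimes B)=\min_i\, d_i(A)\,d_{j-i}(B)
\end{equation}
when one factor has just two terms. After an extensive computer search, they
conjectured that (\ref{conj}) holds for all bounded complexes over a finite
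field \cite[Conjecture 18]{ZP20}.

The known general lower bounds are much smaller. For two codes of distances
$a$ and $b$, the product has distance at least $\max(a,b)$ \cite{BH,AC}.
Audoux and Couvreur \cite{AC} obtained better bounds from families of
cocycles with small overlaps. For binary codes these give $2\max(a,b)$ under
a mild nondegeneracy assumption. Multiplicativity is known to fail for two
related constructions, the ungraded product \cite{BH} and the subsystem
product \cite{ZP20}, but those examples do not contradict (\ref{conj}).

We show that the conjecture is false, and we determine how small the distance
of a product can be. For integers $1\leq a\leq b$, put
\begin{equation}\label{defD}
D(a,b)=D(b,a)=\min\Big\{\,ab,\ \ a+b-2+\min_{m\geq 1}
\big((a-1)m+\lceil b/m\rceil\big)\Big\},
\end{equation}
where $m$ is an integer. Our main result is that, over any field,
\[
d_j(A\otimes B)\geq \min_i\, D\big(d_i(A),d_{j-i}(B)\big),
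\]
and that each value $D(a,b)$ is attained over every field with at least
$a+b-1$ elements. Over a fixed finite field we do not find the exact minimum,
but we show that it still has order $a+b$.

Section 2 constructs short cycles and gives the first counterexamples.
Section 3 proves the lower bound and its sharpness, and then treats fixed
fields and LDPC codes. Section 4 lists some remaining questions.

\section{From a code to a short cycle}

\subsection{Complexes and their distances}

We first fix notation. Let $\F$ be a field. A \emph{complex} $A$ is a bounded
chain complex of finite dimensional $\F$-vector spaces $A_i$, each with a
chosen basis. The \emph{weight} $|c|$ of a chain $c$ is the number of its
nonzero coordinates. A cycle is \emph{nontrivial} if it is not a boundary, and
$d_i(A)$ is the least weight of a nontrivial $i$-cycle. We put
$d_i(A)=\infty$ if $H_i(A)=0$, and $D(a,b)=\infty$ if $a$ or $b$ is infinite.

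The dual space $A^i$ of $A_i$ carries the dual basis $\{e^*\}$ and the
coboundary $\delta x=x\circ\partial$. A cocycle is nontrivial if it is not a
coboundary.

The complex $A\otimes B$ has chain spaces
$(A\otimes B)_j=\bigoplus_i A_i\otimes B_{j-i}$ with the product bases. Its
differential is
\[
\partial(c\otimes c')=\partial c\otimes c'+(-1)^i\,c\otimes\partial c'
\qquad (c\in A_i).
\]
The K\"unneth theorem says that products of cycles induce an isomorphism
\[
\bigoplus_i H_i(A)\otimes H_{j-i}(B)\cong H_j(A\otimes B).
\]

\begin{definition}
A \emph{code} is a complex $A_2\to A_1\to A_0$ with $H_2=H_0=0$ and
$H_1\neq 0$. Its \emph{length} is $n=\dim A_1$, its \emph{dimension} is
$k=\dim H_1(A)$, and its \emph{distance} is $d(A)=d_1(A)$. Its
\emph{codistance} $d^*(A)$ is the least weight of a nontrivial $1$-cocycle.
\end{definition}

In the language of quantum information, this is a CSS code with linearly
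independent checks, and $d,d^*$ are its $Z$- and $X$-distances. Note that
$\dim A_0+\dim A_2=n-k$. The product of two codes has homology only in degree
$2$, and we write $d(A\otimes B)$ for $d_2(A\otimes B)$. For codes,
(\ref{conj}) reads $d(A\otimes B)=d(A)\,d(B)$.

\begin{example}\label{flag}
Let $W\subsetneq Z\subseteq\F^n$ be subspaces. Choose any bases of $W$ and
$\F^n/Z$, and dualize the cochain complex $W\to\F^n\to\F^n/Z$. We obtain a
code $A(W,Z)$ whose $1$-cocycles form $Z$ and whose $1$-coboundaries form
$W$. Its nontrivial cycles are the vectors that annihilate $W$ but not $Z$.
\end{example}

\subsection{The weighted dual of a code}

\subsubsection{The chain spaces and the differential}

Let $A$ be a code, and choose a positive integer $m_e$ for each basis element
$e$ of $A_1$. We build a second code $B$ by dualizing $A$ and repeating the
coordinate $e$ exactly $m_e$ times.

Put $B_1=\bigoplus_e\F^{m_e}$ with its standard basis. Let
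$\iota\colon A^1\to B_1$ send $e^*$ to the all-ones vector of the block $e$.
Let $\pi\colon B_1\to A^1$ read the first coordinate of each block, so that
$\pi\iota$ is the identity. Let $Q=B_1/\im\iota$, with any basis. Put
\[
B_2=A^0,\qquad B_0=A^2\oplus Q,
\]
and define
\[
\partial y=\iota(\delta y)\quad (y\in B_2),\qquad
\partial c=(\delta\pi c,\ c+\im\iota)\quad (c\in B_1).
\]
We call $B$ the \emph{weighted dual} of $A$. If every $m_e$ is $1$, it is the
usual dual complex.

\begin{proposition}\label{dual}
The weighted dual $B$ is a code, and
\[
d(B)=\min_x\sum_{e:\ x(e)\neq0}m_e,
\]
where $x$ runs over the nontrivial $1$-cocycles of $A$.
\end{proposition}

\begin{proof}
We have $\partial\iota x=(\delta x,0)$, so $\partial^2=0$. Since
$H_0(A)=H_2(A)=0$, the map $\delta\colon A^0\to A^1$ is injective and
$\delta\colon A^1\to A^2$ is surjective. Hence $H_2(B)=H_0(B)=0$. A chain of
$B_1$ is a cycle exactly when it is $\iota x$ for a cocycle $x$, and it is a
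boundary exactly when this $x$ is a coboundary. Finally,
$|\iota x|=\sum_{x(e)\neq 0}m_e$.
\end{proof}

\subsubsection{The diagonal cycle}

The identity map of a complex is a cycle in the product of the complex with
its dual. We use a weighted form of this standard fact. Let $f$, $e$ and $g$
run over the bases of $A_0$, $A_1$ and $A_2$ respectively, and put
\[
\Delta=-\sum_f f\otimes f^*+\sum_e e\otimes\iota(e^*)+\sum_g g\otimes g^*
\ \in (A\otimes B)_2 .
\]

\begin{proposition}\label{diagonal}
The chain $\Delta$ is a nontrivial cycle. Consequently, if $A$ has length $n$
and dimension $k$, then
\[
d(A\otimes B)\leq n-k+\sum_e m_e .
\]
\end{proposition}

\begin{proof}
Since $\delta$ is the transpose of $\partial$, we have
\[
\sum_e\partial e\otimes e^*=\sum_f f\otimes\delta f^*,\qquad
\sum_g\partial g\otimes g^*=\sum_e e\otimes\delta e^* .
\]
The component of $\partial\Delta$ in $A_0\otimes B_1$ is
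$-\sum_f f\otimes\iota(\delta f^*)+\sum_e\partial e\otimes\iota(e^*)$, which
vanishes by the first identity. The component in $A_1\otimes B_0$ is
$-\sum_e e\otimes\delta e^*+\sum_g\partial g\otimes g^*$, which vanishes by
the second. So $\Delta$ is a cycle.

Let $x\in A^1$ be a nontrivial cocycle, extended by zero to $A_0$ and $A_2$.
The map $x\otimes1\colon A\otimes B\to B$ commutes with the differentials up
to sign, so it takes boundaries to boundaries. It takes $\Delta$ to the
nontrivial cycle $\iota x$. Hence $\Delta$ is nontrivial. Its weight is
$\dim A_0+\dim A_2+\sum_e m_e$.
\end{proof}

\subsection{The first counterexamples}

Taking $m_e=m$ for all $e$ gives
\begin{equation}\label{uniform}
d(A)\,d(B)=m\,d(A)\,d^*(A),\qquad d(A\otimes B)\leq mn+n-k .
\end{equation}
Thus every code with $d(A)\,d^*(A)>n$ violates (\ref{conj}) together with a
suitable partner.

\begin{example}
Over $\F_3$, let $A$ be $\F_3\to\F_3^3\to\F_3$, where all entries of both
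matrices are $1$. Then $n=3$, $k=1$ and $d=d^*=2$. For $m=3$ we get $d(B)=6$
and $d(A\otimes B)\leq 11<12$.
\end{example}

\begin{example}
Over $\F_2$, let $H$ be a $3\times7$ parity check matrix of the Hamming code,
and let $A$ have differentials $H^T$ and $H$. This is the Steane code, with
$n=7$, $k=1$ and $d=d^*=3$. For $m=4$ we get $d(B)=12$ and
$d(A\otimes B)\leq 34<36$.
\end{example}

\begin{example}
Now let $H$ be an $11\times 23$ parity check matrix of the binary Golay code.
This $[23,12,7]$ code contains its dual, which is its even weight subcode
\cite{MS}. So the complex $A$ with differentials $H^T$ and $H$ has $n=23$,
$k=1$ and $d=d^*=7$. For $m=1$ we have $B=A$, and $d(A\otimes A)\leq45<49$.
Hence (\ref{conj}) fails even for the tensor square of a binary code.
\end{example}

\section{Bounds}

We now turn to the question of how short a nontrivial cycle in a product can
be. It turns out that over large fields the minimum is always reached by a
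product cycle or a diagonal cycle.

\subsection{The matrix of a cycle}\label{matrix}

We need the following form of the cleaning lemma of Bravyi and Terhal
\cite{BT}.

\begin{lemma}\label{clean}
Let $\alpha\in A^i$ be a cocycle, and let $S$ be a set of fewer than $d_i(A)$
basis elements of $A_i$. Then some cocycle cohomologous to $\alpha$ vanishes
on $S$.
\end{lemma}

\begin{proof}
Let $V$ be the span of $S$. Every cycle in $V$ is a boundary, so $\alpha$
vanishes on the kernel of $\partial|_V$. Hence $\alpha|_V=y\circ\partial|_V$
for some $y\in A^{i-1}$. Take $\alpha-\delta y$.
\end{proof}

Let $A$ and $B$ be arbitrary complexes, and let $z$ be a nontrivial $j$-cycle
of $A\otimes B$. Write $z=\sum_h z_h$ with $z_h\in A_h\otimes B_{j-h}$. The
equation $\partial z=0$ says that
\begin{equation}\label{cycle}
(\partial\otimes1)z_{h+1}=\pm(1\otimes\partial)z_h\qquad\text{for all }h.
\end{equation}
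Every linear functional on homology is represented by a cocycle. By the
K\"unneth theorem there are therefore an index $i$ and cocycles
$\alpha\in A^i$, $\beta\in B^{j-i}$ such that $(\alpha\otimes\beta)(z_i)=1$
and both $H_i(A)$ and $H_{j-i}(B)$ are nonzero. We fix these, and we fix
positive integers
\[
a\leq d_i(A),\qquad b\leq d_{j-i}(B).
\]

Regard $M=z_i$ as a matrix. Write $M=\sum_e e\otimes r_e$, where $e$ runs over
the basis of $A_i$, and call the chains $r_e\in B_{j-i}$ its \emph{rows}.
There are at least $a$ rows, some of which may be zero. For $x\in A^i$, put
$xM=\sum_e x(e)\,r_e$.

\begin{lemma}\label{contract}
If $x$ is a cocycle cohomologous to $\alpha$, then $xM$ is a cycle and
$\beta(xM)=1$. In particular, $|xM|\geq b$.
\end{lemma}

\begin{proof}
By (\ref{cycle}), $\partial(xM)=\pm(\delta x\otimes1)z_{i+1}=0$. Write
$x=\alpha+\delta y$. By (\ref{cycle}) again,
$(\delta y)M=\pm\partial\big((y\otimes1)z_{i-1}\big)$ is a boundary. So
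$\beta(xM)=\beta(\alpha M)=1$, and the cycle $xM$ is nontrivial.
\end{proof}

The next two numbers measure how far the columns and the rows of $M$ are from
being cycles:
\[
u=1+\rank\,(\partial\otimes1)M,\qquad v=1+\rank\,(1\otimes\partial)M .
\]
If they are large, the components of $z$ next to $M$ are heavy. If they are
small, $M$ itself is heavy. The following two lemmas make this precise.

\begin{lemma}\label{neighbors}
We have $|z|\geq |M|+u+v-2$.
\end{lemma}

\begin{proof}
The rank of a matrix is at most its weight. So (\ref{cycle}) gives
$v-1\leq\rank z_{i+1}\leq|z_{i+1}|$ and
$u-1\leq\rank z_{i-1}\leq|z_{i-1}|$.
\end{proof}

\begin{lemma}\label{rows}
Let $S$ index $a-1$ heaviest rows of $M$. There is a set $T$ of at most $v$
indices, disjoint from $S$, with $\sum_{e\in T}|r_e|\geq b$. Every row indexed
by $S$ has weight at least $\lceil b/v\rceil$, and
\begin{equation}\label{rowbound}
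|M|\geq b+(a-1)\lceil b/v\rceil .
\end{equation}
The same holds for columns, with $(a,b,v)$ replaced by $(b,a,u)$. In
particular,
\begin{equation}\label{colbound}
|M|\geq a+(b-1)\lceil a/u\rceil .
\end{equation}
\end{lemma}

\begin{proof}
Define $\lambda\colon B_{j-i}\to B_{j-i-1}\oplus\F$ by
$\lambda(r)=(\partial r,\beta(r))$. The vectors $\partial r_e$ span a space of
dimension $v-1$, so the vectors $\lambda(r_e)$ span a space of dimension at
most $v$.

By Lemma \ref{clean}, some cocycle $x$ cohomologous to $\alpha$ vanishes on
$S$. By Lemma \ref{contract}, $\lambda(xM)=(0,1)$. Thus $(0,1)$ is a linear
combination of the $\lambda(r_e)$ with $e\notin S$, and hence of at most $v$
of them. Let $T$ index these. The corresponding combination of rows is a cycle
on which $\beta$ is $1$, so it has weight at least $b$. Therefore
$\sum_{e\in T}|r_e|\geq b$.

It follows that some row in $T$ has weight at least $\lceil b/v\rceil$, and
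then so does every row in $S$. Summing over $S\cup T$ gives (\ref{rowbound}).
The equations (\ref{cycle}) are symmetric in the two factors, so the same
proof applies to columns.
\end{proof}

\subsection{A lower bound over every field}

\begin{theorem}\label{lower}
For all complexes $A$, $B$ over a field and all $j$,
\[
d_j(A\otimes B)\geq\min_i\,D\big(d_i(A),d_{j-i}(B)\big).
\]
\end{theorem}

\begin{proof}
In the notation of Section \ref{matrix}, it suffices to show that
$|z|\geq D(a,b)$. By symmetry we may assume $a\leq b$. Taking $m=1$ in
(\ref{defD}) shows that $D(a,b)\leq 2a+2b-3$.

If $u=1$ or $v=1$, then (\ref{colbound}) or (\ref{rowbound}) gives
$|M|\geq ab$, and we are done. So assume $u,v\geq2$. There are three cases.

\medskip\noindent\textbf{Case 1: $u\geq a$.}
Put $m=\lceil b/v\rceil$, so that $v\geq\lceil b/m\rceil$. Lemma
\ref{neighbors} and (\ref{rowbound}) give
\[
|z|\geq b+(a-1)m+a+\lceil b/m\rceil-2\geq D(a,b).
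\]

\medskip\noindent\textbf{Case 2: $u<a/2$.}
By (\ref{colbound}), $|M|\geq a+3(b-1)\geq 2a+2b-3$.

\medskip\noindent\textbf{Case 3: $a/2\leq u<a$.}
Here $a\geq3$. Suppose, for a contradiction, that $|z|\leq 2a+2b-4$. By
(\ref{colbound}) we have $|M|\geq a+2b-2$. So Lemma \ref{neighbors} gives
$u+v\leq a$, and hence $v\leq a/2$. The function $t\mapsto t+(a-1)b/t$ is
strictly decreasing for $0<t\leq a/2$. Using (\ref{rowbound}), we obtain
\begin{align*}
|z|&\geq u+v-2+b+\frac{(a-1)b}{v}\\
&\geq a-2+b+\frac{2(a-1)b}{a}
\ =\ 2a+2b-4+(b-a)\Big(1-\frac2a\Big).
\end{align*}
This forces $a=b$ and $u=v=a/2$. Lemma \ref{neighbors} then gives
$|M|\leq3a-2$.

Take $S$ and $T$ as in Lemma \ref{rows}. Each of the $a-1$ rows in $S$ has
weight at least $2$, and the rows in $T$ have total weight at least $a$. Since
$|M|\leq 3a-2$, these bounds are equalities and all other rows vanish. The
rows in $S$ are the heaviest, so no row has weight more than $2$. Hence $T$
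consists of exactly $v$ rows of weight $2$. In all, $M$ has $a-1+v$ nonzero
rows, each of weight $2$.

The same reasoning shows that each nonzero column has weight $2$. Thus there
are two rows whose supports meet. As $v\geq2$, we can choose $v$ nonzero rows
that include these two. By Lemma \ref{clean}, some cocycle $x$ cohomologous to
$\alpha$ vanishes at the other $a-1$ nonzero rows. Then $|xM|\leq2v-1<b$,
which contradicts Lemma \ref{contract}.
\end{proof}

\begin{corollary}
If $A$ and $B$ are codes of distances $a$ and $b$, then
\[
d(A\otimes B)\geq\big(\sqrt{a-1}+\sqrt{b-1}\,\big)^2 .
\]
\end{corollary}

\begin{proof}
We have $ab=a+b-2+\big((a-1)(b-1)+1\big)$. Both $(a-1)(b-1)+1$ and
$(a-1)m+b/m$ are at least $2\sqrt{(a-1)(b-1)}$.
\end{proof}

\subsection{Sharpness over large fields}

The extremal examples come from the polynomial codes of Aharonov and Ben-Or
\cite{AB}, with the logical value read from the leading coefficient.

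\begin{lemma}\label{RS}
Let $1\leq a\leq n\leq|\F|$. There is a code of length $n$, dimension $1$ and
distance $a$ with the following property. Every nontrivial $1$-cocycle
vanishes at no more than $a-1$ coordinates, and every set of $a-1$ coordinates
is the zero set of such a cocycle.
\end{lemma}

\begin{proof}
Evaluate polynomials at $n$ distinct points of $\F$. Let $Z$ and $W$ be the
images of the polynomials of degree less than $a$ and less than $a-1$
respectively. They have dimensions $a$ and $a-1$. The nontrivial cocycles of
$A(W,Z)$ come from the polynomials of degree exactly $a-1$, which proves the
statement on zero sets.

A nontrivial cycle has nonzero pairing with every nontrivial cocycle, because
$\dim Z/W=1$. So it cannot be supported on $a-1$ coordinates. On the other
hand, $Z$ restricts isomorphically to any $a$ coordinates. Hence some vector
supported on them annihilates $W$ but not $Z$, and the distance is $a$.
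\end{proof}

\begin{theorem}\label{sharp}
Let $a,b\geq1$, and suppose that $|\F|\geq a+b-1$. Then there are codes $A$
and $B$ over $\F$ with
\[
d(A)=a,\qquad d(B)=b,\qquad d(A\otimes B)=D(a,b).
\]
\end{theorem}

\begin{proof}
We may assume $a\leq b$. Let $m$ attain the inner minimum in (\ref{defD}). Put
$\ell=\lceil b/m\rceil$ and $n=a-1+\ell$, so that $a\leq n\leq a+b-1$. Let $A$
be the code of Lemma \ref{RS}.

Since $\ell\leq b\leq \ell m$, we can write $b$ as a sum of $\ell$ integers
between $1$ and $m$. Use these as the weights $m_e$ of $\ell$ coordinates, and
give the other $a-1$ coordinates the weight $m$. Let $B$ be the weighted dual.
By Proposition \ref{dual} and Lemma \ref{RS}, $d(B)$ is the sum of the $\ell$
smallest weights, which is $b$. Proposition \ref{diagonal} gives
\[
d(A\otimes B)\leq (n-1)+b+(a-1)m=a+b-2+(a-1)m+\lceil b/m\rceil .
\]
A product of cycles gives $d(A\otimes B)\leq ab$. So
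$d(A\otimes B)\leq D(a,b)$, and Theorem \ref{lower} gives equality.
\end{proof}

\subsection{Codes over a fixed finite field}

When the field is fixed, the minimum is still linear in $a+b$. The next
theorem also determines it asymptotically as $b/a\to\infty$. The lower bound
combines Lemma \ref{rows} with averaging over cohomologous cocycles, which is
the idea behind the bound of Audoux and Couvreur \cite{AC}. The upper bound
uses a Gilbert--Varshamov argument.

\begin{theorem}\label{fixed}
Let $\F=\F_q$, and let $a\geq 2$ and $b\geq1$.

{\rm(a)} If $A$ and $B$ are codes with $d(A)\geq a$ and $d(B)\geq b$, then
\[
d(A\otimes B)\geq\frac{q}{q-1}\,b+2\sqrt{(a-2)b}-1 .
\]

{\rm(b)} For each $\varepsilon>0$ there are codes $A$ and $B$ with
$d(A)\geq a$, $d(B)\geq b$ and
\[
d(A\otimes B)\leq\Big(\frac{q}{q-1}+\varepsilon\Big)b+Ca,
\]
where $C$ depends only on $q$ and $\varepsilon$.

In particular, the formula {\rm(\ref{conj})} fails over every finite field.
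\end{theorem}

\begin{proof}
Put $\theta=1-1/q$.

(a) We use the notation of Section \ref{matrix}. Let $S'$ index $a-2$ heaviest
rows of $M$. Let $X$ be the affine space of cocycles that are cohomologous to
$\alpha$ and vanish on $S'$. For each $e\notin S'$, Lemma \ref{clean} shows
that the affine function $x\mapsto x(e)$ has a zero on $X$. So it is nonzero
on at most a fraction $\theta$ of $X$. Averaging the inequality
$b\leq|xM|\leq\sum_{x(e)\neq0}|r_e|$ over $X$ gives
$b\leq\theta\sum_{e\notin S'}|r_e|$. By Lemma \ref{rows}, each row in $S'$ has
weight at least $b/v$. With Lemma \ref{neighbors} we get
\[
|z|\geq\frac b\theta+\frac{(a-2)b}{v}+v-1\geq\frac b\theta+2\sqrt{(a-2)b}-1 .
\]

(b) Choose $0<\eta<\theta$ with $1/(\theta-\eta)\leq1/\theta+\varepsilon$.
Choose a positive integer $K$ with $3q^2K\exp(-2\eta^2K)<1/2$, and put $n=Ka$.
Let $r$ be the least integer with $q^r\geq(3qK)^a$. Then
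$q^r\leq(3q^2K)^a$. Pick $x_0,\dots,x_r\in\F^n$ independently and uniformly at
random, and let $W$ be the span of $x_1,\dots,x_r$.

There are at most $\binom na q^a\leq(3qK)^a$ vectors $c$ of weight less than
$a$. Each of them satisfies $x_0(c)=1$ and $x_1(c)=\dots=x_r(c)=0$ with
probability at most $q^{-r-1}$. So the probability that one of them does so is
at most $1/q\leq1/2$.

Each of the $q^r$ combinations $x_0+\sum_{h\geq 1} t_hx_h$ is uniformly
distributed. By Hoeffding's inequality, it has weight at most $(\theta-\eta)n$
with probability at most $\exp(-2\eta^2n)$. So the probability that $x_0+W$
contains a vector of such weight is at most
$\big(3q^2K\exp(-2\eta^2K)\big)^a<1/2$.

Fix a choice for which neither event occurs. Then $x_0\notin W$, and
$A=A(W,W+\F x_0)$ is a code of dimension $1$. A nontrivial cycle $c$ can be
rescaled so that $x_0(c)=1$, and a nontrivial cocycle can be rescaled to lie
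in $x_0+W$. Hence $d(A)\geq a$ and $d^*(A)>(\theta-\eta)n$. Let $B$ be the
weighted dual with all weights equal to $m=\lceil b/((\theta-\eta)n)\rceil$.
Then $d(B)\geq b$, and (\ref{uniform}) gives
\[
d(A\otimes B)\leq mn+n\leq\frac{b}{\theta-\eta}+2Ka .
\]
This proves (b). For the last assertion, take $a=b$ large.
\end{proof}

\subsection{LDPC codes}

A family of codes is \emph{LDPC} if the rows and columns of its boundary
matrices have bounded weight. This is the case of most interest in
applications, and the conjecture fails here as well.

\begin{corollary}
Over every finite field there are LDPC families of codes $A$ and $B$, of
length $n\to\infty$, such that $d(A)$, $d(B)$ and $d(A\otimes B)$ are all
$\Theta(n)$.
\end{corollary}

\begin{proof}
Panteleev and Kalachev \cite{PK} construct, over every finite field, LDPC CSS
codes of length $n\to\infty$ whose dimension and two distances are
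$\Theta(n)$. Discarding redundant checks preserves these properties and gives
codes $A$ in our sense. Let $B$ be the dual of $A$. It is LDPC, and
$d(B)=d^*(A)=\Theta(n)$. Proposition \ref{diagonal} gives
$d(A\otimes B)\leq2n$, and Theorem \ref{lower} gives a lower bound of order
$n$.
\end{proof}

\subsection{Equal distances, small distances}

We finish by evaluating $D$ in some special cases.

\begin{example}
Let $a=b\geq3$. The quantity $(a-1)m+\lceil a/m\rceil$ equals $2a-1$ for
$m=1$, and it is at least $2a-1$ for $m\geq2$. Also $a^2\geq4a-3$. Hence
$D(a,a)=4a-3$.
\end{example}

\begin{example}
Let $a\leq b$. We claim that $D(a,b)=ab$ exactly when
\[
a=1,\qquad\text{or}\qquad a=2\text{ and }b\leq5,\qquad\text{or}\qquad a=b=3 .
\]
The case $a=1$ is immediate from (\ref{defD}), and $D(3,3)=9$ by the previous
example. If $a=2$ and $b\leq5$, then
$m+\lceil b/m\rceil\geq\lceil2\sqrt b\,\rceil\geq b$, so $D=2b$. If $a=2$ and
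$b\geq6$, then $m=2$ gives $D<2b$. If $a\geq3$ and $b\geq4$, then
$D\leq2a+2b-3<ab$.

By Theorems \ref{lower} and \ref{sharp}, these are precisely the pairs of
distances for which $d(A\otimes B)=d(A)\,d(B)$ holds for all codes over all
fields.
\end{example}

Here are the first values of $D(a,b)$. Those smaller than $ab$ are in bold.

\begin{center}
\begin{tabular}{|c|cccccccc|}
\hline
$a\backslash b$&2&3&4&5&6&7&8&9\\ \hline
2&4&6&8&10&\textbf{11}&\textbf{13}&\textbf{14}&\textbf{15}\\
3&&9&\textbf{11}&\textbf{13}&\textbf{14}&\textbf{16}&\textbf{17}&\textbf{19}\\
4&&&\textbf{13}&\textbf{15}&\textbf{17}&\textbf{19}&\textbf{20}&\textbf{22}\\
5&&&&\textbf{17}&\textbf{19}&\textbf{21}&\textbf{23}&\textbf{25}\\ \hline
\end{tabular}
\end{center}

\section{Further questions}

\noindent\textbf{Problem 1}\quad\textsl{Find the exact minimum over $\F_2$.}

\noindent Theorem \ref{fixed} shows that it has order $a+b$, and that for
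$a\geq 2$ it is asymptotic to $2b$ as $b/a\to\infty$. We do not know the
leading constant when $a=b$.

\medskip
\noindent\textbf{Problem 2}\quad\textsl{Find the minimum for more than two
factors.}

\noindent Theorem \ref{lower} can be iterated, but our extremal examples use a
duality between two factors. Can three codes of distance $a$ have a product of
distance $O(a)$?

\end{document}
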